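# A short proof of the Ozsváth–Szabó inequality for definite four-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a negative-definite cobordism with $b_1=0$ between rational homology spheres induces an isomorphism on $HF^\infty$ in every spin$^c$ structure. This yields the Ozsváth–Szabó inequality $c_1(\mathfrak s)^2+b_2(X)\le 4d(\partial X,\mathfrak s|_{\partial X})$, and hence Donaldson's theorem. The proof uses Kirby moves, the formal properties of cobordism maps, and one application of the surgery triangle. It needs the Floer homology of rational homology spheres only.

## 1. Introduction

Manifolds are smooth, compact, connected and oriented. "QHS" means rational homology three-sphere, and "negative definite" includes the case $b_2=0$. We reprove the main theorem of Ozsváth and Szabó's paper [OS03], in its cobordism form.

**Theorem A.** *Let $W$ be a negative-definite cobordism from a QHS $Y$ to a QHS $Y'$. Let $\mathfrak s$ be a spin$^c$ structure on $W$, with restrictions $\mathfrak t$ and $\mathfrak t'$.*

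1. *If $b_1(W)=0$, then $F^\infty_{W,\mathfrak s}\colon HF^\infty(Y,\mathfrak t)\to HF^\infty(Y',\mathfrak t')$ is an isomorphism.*
2. *For any value of $b_1(W)$,*
$$c_1(\mathfrak s)^2+b_2(W)\le 4d(Y',\mathfrak t')-4d(Y,\mathfrak t).$$

*In particular, if $X$ is negative definite and $\partial X$ is a QHS, then $c_1(\mathfrak s)^2+b_2(X)\le 4d(\partial X,\mathfrak s|_{\partial X})$ for every $\mathfrak s$.*

The last statement is [OS03, Theorem 9.6]. We also deduce the other basic theorem on correction terms, [OS03, Theorem 1.2].

**Theorem B.** *The invariant $d$ is a conjugation-invariant homomorphism from the spin$^c$ rational homology cobordism group to $\mathbb Q$. It lifts the classical invariant $\rho(Y,\mathfrak t)=\frac14(c_1(\mathfrak s)^2-\sigma(X))\in\mathbb Q/2\mathbb Z$, where $(X,\mathfrak s)$ is any spin$^c$ four-manifold with boundary $(Y,\mathfrak t)$.*

### Previous proofs

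The closed case of the inequality is equivalent, by Elkies [El], to Donaldson's theorem [Do]. Frøyshov [Fr] proved the first inequality of this kind for manifolds with boundary, using Seiberg–Witten theory.

The proof in [OS03, §9] follows a generator of $HF^\infty$ through a handle decomposition whose levels may have $b_1>0$. It uses:

- the computation of $HF^\infty$ with twisted coefficients, and a universal coefficient spectral sequence;
- the $H_1$-action, and the formulas for the 1- and 3-handle maps;
- a reordering of the 2-handles, followed by four separate cases for a 2-handle;
- a twisted exact triangle, and the vanishing of $F^\infty$ when $b_2^+>0$;
- a change of basepoint in a Heegaard triple, to compare spin$^c$ structures.

The later Heegaard Floer treatments that I know either quote these results, as Levine and Ruberman do [LR], or follow the same strategy, as Behrens and Golla do in their extension to arbitrary boundary [BG].

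The monopole analogue of Theorem A(1) is proved by counting reducible solutions [KM, Proposition 39.1.2]. Transferring the resulting inequality to $d$ requires the graded isomorphism between the two Floer theories, which is a much deeper theorem.

### What is new

The theorems are due to Ozsváth and Szabó. What is new is the proof of Theorem A(1), which uses none of the items listed above. Its only inputs beyond those of [OS03, §9] are duality and the blow-up formula.

If a composite of maps is nonzero, so is each factor. We may therefore enlarge a cobordism until it becomes easy. We do this three times.

1. For a 2-handle with framing below $-2$, the exact triangle gives nonvanishing in *some* spin$^c$ structure on a related cobordism. A blow-up turns this into nonvanishing in *every* spin$^c$ structure.
2. One auxiliary 2-handle reduces any negative framing to that case.
3. Very negatively framed 2-handles cancel the 1-handles and, upside down, the 3-handles.

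Some ingredients are familiar from other settings. The count of towers in Step 1 imitates the usual rank count for L-spaces, and the handle slide in that step is standard. Both appear in [OSpl, §2]. Composing with an auxiliary cobordism to study a map is also a known device; see, for example, [ABDS].

Sections 2 and 3 contain the whole proof of Theorem A, and Section 4 proves Theorem B. Section 5 is a supplement, which extends the method to the inequalities of [OS03] for boundaries with $b_1>0$. No result of [OS03] is used.

## 2. Standard facts

### Floer homology

We use coefficients in a field $k$. The invariant $d$ of [OS03] is the one for $k=\mathbb Q$. The following facts come from [OS04] and [OS06], the foundational papers on which [OS03] also rests. Cobordism maps are defined up to sign, and signs will play no role. For later treatments of naturality and orientations, see [Ze] and [AM].

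A *tower* is a module isomorphic to $k[U,U^{-1}]/U k[U]$. We write $HF^+(Y)=\bigoplus_{\mathfrak t}HF^+(Y,\mathfrak t)$.

**(F1) Definition of $d$** [OS04, Theorem 10.1]. If $Y$ is a QHS, then $HF^\infty(Y,\mathfrak t)\cong k[U,U^{-1}]$. In the exact sequence
$$HF^-(Y,\mathfrak t)\xrightarrow{\ \iota\ }HF^\infty(Y,\mathfrak t)\xrightarrow{\ \pi\ }HF^+(Y,\mathfrak t),$$
$\ker\iota$ and $\operatorname{coker}\pi$ are finite-dimensional, and $T(Y,\mathfrak t)=\operatorname{im}\pi$ is a tower. By definition, $d(Y,\mathfrak t)$ is its lowest degree. One has $d(S^3)=0$.

**(F2) Maps** [OS06, Theorems 1.1 and 7.1]. A spin$^c$ cobordism induces maps $F^-_{W,\mathfrak s}$, $F^\infty_{W,\mathfrak s}$, $F^+_{W,\mathfrak s}$ that commute with $U$, $\iota$ and $\pi$. If $\mathfrak s$ is torsion on both ends, they have degree
$$\tfrac14\big(c_1(\mathfrak s)^2-2\chi(W)-3\sigma(W)\big).$$

**(F3) Composition** [OS06, Theorem 3.4]. If $W=W_1\cup_Z W_2$, then $F_{W_2,\mathfrak s_2}\circ F_{W_1,\mathfrak s_1}=\sum\pm F_{W,\mathfrak s}$, summed over the $\mathfrak s$ that restrict to $\mathfrak s_1$ and $\mathfrak s_2$. If $Z$ is a QHS, the sum has one term.

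**(F4) Duality** [OS06, Theorem 3.5]. Let $W^\dagger$ be $W$ turned upside down, that is, the same oriented manifold viewed as a cobordism from $-Y'$ to $-Y$. Then $F^-_{W^\dagger,\mathfrak s}$ is the transpose of $F^+_{W,\mathfrak s}$.

**(F5) Blow-up** [OS06, Theorem 3.7]. Let $E$ be the exceptional sphere in $\widehat W=W\#\overline{\mathbb{CP}}{}^2$. If $\hat{\mathfrak s}$ agrees with $\mathfrak s$ away from $E$ and $\langle c_1(\hat{\mathfrak s}),E\rangle=2j+1$, then $F_{\widehat W,\hat{\mathfrak s}}=\pm U^{j(j+1)/2}F_{W,\mathfrak s}$.

**(F6) Exact triangle** [OS04, Theorem 9.12]. Let $W_r\colon Y\to Y_r$ be a 2-handle attached along a knot with framing $r$. Let $r+1$ be the framing obtained by adding a meridian. There is an exact sequence of $k[U]$-modules
$$HF^+(Y)\xrightarrow{\ f\ }HF^+(Y_r)\longrightarrow HF^+(Y_{r+1}).$$
Here $f=\sum_{\mathfrak s}\pm F^+_{W_r,\mathfrak s}$, since $f$ is the triangle count that defines the 2-handle maps in [OS06, §4.1].

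### Counting towers

The action of $U$ on $HF^+(Y)$ is locally nilpotent and has finite-dimensional kernel. So the $k$-dual of $HF^+(Y)$ is a finitely generated $k[[U]]$-module. Its rank $n(Y)$ is the number of tower summands in $HF^+(Y)$. For a QHS, (F1) gives $n(Y)=|H_1(Y)|$.

Rank is additive in exact sequences. Hence in (F6),
$$n(Y_r)\le n(Y)+n(Y_{r+1}),\quad\text{and equality implies }\dim_k\ker f<\infty. \tag{1}$$

### Framings

A framed link $L$ in a QHS $Y$ has a rational linking matrix $\Lambda$. We name the framing of a component by its diagonal entry. The 2-handle cobordism $Y\to Y_L$ has rational intersection form $\Lambda$. The manifold $Y_L$ is a QHS exactly when $\det\Lambda\ne0$, and then
$$|H_1(Y_L)|=|\det\Lambda|\cdot|H_1(Y)|. \tag{2}$$

Consequently, *a 2-handle with framing $r\neq0$, turned upside down, has framing $1/r$.* The sign is unchanged because the intersection form is unchanged, and the absolute value is given by (2).

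For handle slides and cancellation, see [GS, Chapters 4 and 5].

## 3. Proof of Theorem A

Let $W$ be a cobordism between QHSs. By (F1) and (F2), each $F^\infty_{W,\mathfrak s}$ is either zero or an isomorphism. Call $W$ **good** if $F^\infty_{W,\mathfrak s}\ne0$ for every $\mathfrak s$.

**Lemma.** *For cobordisms between QHSs:*

(a) *A composite of good cobordisms is good.*

(b) *If attaching 2-handles to the outgoing end of $W$ gives a good cobordism, then $W$ is good.*

(c) *$W$ is good if and only if $W^\dagger$ is good.*

*Proof.* Part (a) follows from (F3). So does (b), because spin$^c$ structures extend over 2-handles.

For (c), (F1) shows that $F^\infty_{W,\mathfrak s}\ne0$ if and only if $F^+_{W,\mathfrak s}$ has infinite-dimensional image. The same holds with $F^-$ in place of $F^+$. Now apply (F4). ∎

### Step 1. A 2-handle with framing $r<-2$ is good

Let $K\subset Y$ be the attaching circle. Fix a spin$^c$ structure $\mathfrak s$ on $W_r$, and put $\mathfrak t=\mathfrak s|_Y$.

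Since $r+2<0$, formula (2) gives $n(Y_{r+1})=n(Y)+n(Y_{r+2})$. By (1), the first map in
$$HF^+(Y)\to HF^+(Y_{r+1})\to HF^+(Y_{r+2})$$
is nonzero on $T(Y,\mathfrak t)$. So there is *some* $\mathfrak u$ on $W_{r+1}$ with $\mathfrak u|_Y=\mathfrak t$ and $F^\infty_{W_{r+1},\mathfrak u}\ne0$.

Blow up $W_{r+1}$ to get $\widehat W$, and choose $\hat{\mathfrak u}$ agreeing with $\mathfrak u$ away from $E$. By (F5), each of the spin$^c$ structures
$$\hat{\mathfrak u}_j=\hat{\mathfrak u}+j\,\mathrm{PD}[E],\qquad j\in\mathbb Z,$$
induces a nonzero map on $HF^\infty$.

The cobordism $\widehat W$ is given by $K$ with framing $r+1$ and a split unknot with framing $-1$. Slide $K$ over the unknot. Its knot type stays the same and its framing becomes $r$. Thus
$$\widehat W=W_r\cup(\text{a 2-handle}).$$

The core of the slid handle meets $E$ algebraically $\pm1$ times. So $\mathrm{PD}[E]$ restricts to a generator of $H^2(W_r,Y)\cong\mathbb Z$. The restrictions $\hat{\mathfrak u}_j|_{W_r}$ therefore run through *all* extensions of $\mathfrak t$ to $W_r$.

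Choose $j$ with $\hat{\mathfrak u}_j|_{W_r}=\mathfrak s$. By (F3), the nonzero map $F^\infty_{\widehat W,\hat{\mathfrak u}_j}$ factors through $F^\infty_{W_r,\mathfrak s}$. Hence $F^\infty_{W_r,\mathfrak s}\ne0$. ∎

### Step 2. A negative-definite cobordism made of 2-handles is good

The leading principal minors of the linking matrix are nonzero. So each intermediate level is a QHS, and each handle has negative framing in the level where it is attached. By Lemma (a), it suffices to treat one handle, attached along $K\subset Y$ with framing $r<0$.

Choose integers $N\ge3$ and $\ell$ such that
$$-\tfrac12<r':=r+\frac{\ell^2}{N}<0.$$
This is possible because every positive rational $a/b$ equals $(2a)^2/(4ab)$.

Let $C$ be a knot in a small ball that winds $\ell$ times around an arc of $K$. Enlarge $W_r$ by a 2-handle along $C$ with framing $-N$. The linking matrix of $C\cup K$ is
$$\begin{pmatrix}-N&\ell\\ \ell&r\end{pmatrix}.$$

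Now attach the two handles in the other order.

- The handle along $C$ has framing $-N<-2$. It is good by Step 1.
- In the resulting QHS, $K$ has framing $r+\ell^2/N=r'$. Upside down, its handle has framing $1/r'<-2$. It is good by Step 1 and Lemma (c).

The enlarged cobordism is good by Lemma (a), so $W_r$ is good by Lemma (b). ∎

### Step 3. A negative-definite cobordism between QHSs made of 1- and 2-handles is good

Let $W\colon Y\to Y'$ have $m$ 1-handles. In the level just above them, choose disjoint circles $c_1,\dots,c_m$ such that $c_i$ meets the belt sphere of the $i$-th 1-handle once, transversely, and misses the other belt spheres.

By general position, the $c_i$ miss the attaching regions of the 2-handles. So they also form a link in $Y'$. Give this link framings so negative that its linking matrix in $Y'$ is negative definite, and attach 2-handles along it. The result $W'$ is a cobordism between QHSs. It is negative definite, because its rational intersection form splits along the QHS $Y'$.

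The new 2-handles can be attached before the old ones. They then cancel the 1-handles, whatever their framings. So $W'$ is made of 2-handles alone and is good by Step 2. By Lemma (b), $W$ is good. ∎

### Proof of Theorem A(1)

Decompose $W$ into 1-, 2- and 3-handles, in that order. The level above the 1-handles is $Y\#m(S^1\times S^2)$, whose first rational homology is $\mathbb Q^m$. Since $b_1(W)=0$, the attaching circles of the 2-handles span this space. Choose $m$ of them that form a basis.

Let $W_1\colon Y\to Z$ consist of the 1-handles and these $m$ 2-handles, and let $W_2$ be the rest of $W$. Then $H_*(W_1,Y;\mathbb Q)=0$. By Poincaré–Lefschetz duality $H_*(W_1,Z;\mathbb Q)=0$, so $Z$ is a QHS.

Both $W_1$ and $W_2^\dagger$ are negative definite and made of 1- and 2-handles. They are good by Step 3. By Lemma (c) and (a), $W$ is good. ∎

The statement over $\mathbb Z$ follows. There $F^\infty_{W,\mathfrak s}$ is multiplication by some $aU^j$ on $\mathbb Z[U,U^{-1}]$. We have shown that $a$ is nonzero in every field, so $a=\pm1$.

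### Proof of Theorem A(2)

This is the usual deduction. Suppose first that $b_1(W)=0$. Then $\chi(W)=b_2(W)=-\sigma(W)$, so the maps have degree
$$\delta=\tfrac14\big(c_1(\mathfrak s)^2+b_2(W)\big).$$
By part (1), $F^+_{W,\mathfrak s}$ maps $T(Y,\mathfrak t)$ onto $T(Y',\mathfrak t')$. The lowest element of the target thus has a nonzero preimage in $T(Y,\mathfrak t)$ of degree $d(Y',\mathfrak t')-\delta$. Hence $d(Y',\mathfrak t')-\delta\ge d(Y,\mathfrak t)$.

If $b_1(W)>0$, take a loop of infinite order in $H_1(W)$, with exterior $W_0$. Surger it to get $W^*=W_0\cup(D^2\times S^2)$, which has smaller $b_1$. Since $c_1(\mathfrak s)$ vanishes on $S^1\times S^2$, the structure $\mathfrak s|_{W_0}$ extends over $W^*$.

The group $H_2(W_0;\mathbb Q)$ maps onto $H_2(W;\mathbb Q)$ by general position. It maps onto $H_2(W^*;\mathbb Q)$ because the loop has infinite order. Both maps preserve intersection numbers and the values of $c_1$. So $b_2^+$, $b_2^-$ and $c_1^2$ are unchanged, and we conclude by induction.

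For a four-manifold $X$ bounded by a QHS, remove a ball and use $d(S^3)=0$. ∎

**Corollary.** *If $X$ is negative definite and $\partial X=Y$ is an integral homology sphere, then $\xi^2+b_2(X)\le4d(Y)$ for every characteristic vector $\xi$. The intersection form of a closed definite four-manifold is diagonalizable over $\mathbb Z$.*

*Proof.* Every characteristic vector is $c_1(\mathfrak s)$ modulo torsion for some $\mathfrak s$. This gives the first claim.

For the second, orient the manifold to be negative definite and remove a ball. Then $\xi^2+b_2\le0$ for all characteristic $\xi$. Elkies' theorem [El] states that a negative-definite unimodular lattice with this property is diagonalizable. ∎

## 4. Proof of Theorem B

**Cobordism invariance.** For a spin$^c$ rational homology cobordism, Theorem A(2) gives $d(Y,\mathfrak t)\le d(Y',\mathfrak t')$. Reversing the orientation of the cobordism gives the opposite inequality.

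**Conjugation and the lift of $\rho$.** We use the conjugation isomorphisms $HF^\circ(Y,\mathfrak t)\cong HF^\circ(Y,\bar{\mathfrak t})$ of [OS04, Theorem 2.4]. They preserve relative gradings, commute with $\pi$, and intertwine $F_{W,\mathfrak s}$ with $\pm F_{W,\bar{\mathfrak s}}$ [OS06, Theorem 3.6]. Consider
$$e_1(Y,\mathfrak t)=d(Y,\mathfrak t)-\rho(Y,\mathfrak t)\in\mathbb Q/2\mathbb Z,\qquad e_2(Y,\mathfrak t)=d(Y,\bar{\mathfrak t})-d(Y,\mathfrak t).$$
Both vanish for $S^3$.

Each takes the same value at the two ends of a cobordism as in Theorem A(1):

- For $e_1$, the isomorphism $F^\infty_{W,\mathfrak s}$ has degree $\frac14(c_1(\mathfrak s)^2-\sigma(W))$, and $HF^\infty$ is supported in degrees $d+2\mathbb Z$.
- For $e_2$, note that it is the degree of the conjugation isomorphism. That isomorphism intertwines two nonzero maps of equal degree.

The same holds for positive-definite cobordisms with $b_1=0$, by reversing orientation. It remains to join $S^3$ to $(Y,\mathfrak t)$ by a chain of definite 2-handles.

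Write $Y=\partial X$, where $X$ is a ball with 2-handles. Then $\mathfrak t$ extends over $X$, because $H^3(X,Y)\cong H_1(X)=0$. The intersection form is nondegenerate, so it has an orthogonal basis $v_1,\dots,v_m$ over $\mathbb Q$. Choose an integral basis whose first $j$ vectors have the same rational span as $v_1,\dots,v_j$, for each $j$, and realize it by handle slides. All leading principal minors are now nonzero. So each handle is a definite cobordism between QHSs, and $e_1=e_2=0$.

**Additivity.** This part is standard; compare [BG, §3.2]. Let $C(Y,\mathfrak t)$ be $CF^-(Y,\mathfrak t)$ with degrees raised by $2$. Then $C/UC=\widehat{CF}$, and $H_*(C)$ modulo $U$-torsion is a copy of $k[U]$ generated in degree $d$.

The connected sum theorem [OS04, Proposition 6.1 and Theorem 6.2] provides two maps that preserve *relative* gradings:

- an isomorphism $\widehat{CF}(Y_1,\mathfrak t_1)\otimes\widehat{CF}(Y_2,\mathfrak t_2)\to\widehat{CF}(Y_1\#Y_2,\mathfrak t_1\#\mathfrak t_2)$, given by $\mathbf y_1\otimes\mathbf y_2\mapsto\mathbf y_1\times\mathbf y_2$;
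- a $k[U]$-linear quasi-isomorphism $C(Y_1,\mathfrak t_1)\otimes_{k[U]}C(Y_2,\mathfrak t_2)\to C(Y_1\#Y_2,\mathfrak t_1\#\mathfrak t_2)$.

If the second map has degree $\epsilon$, the algebraic Künneth theorem gives
$$d(Y_1\#Y_2,\mathfrak t_1\#\mathfrak t_2)=d(Y_1,\mathfrak t_1)+d(Y_2,\mathfrak t_2)+\epsilon.$$
The complexes are free, so this map remains a quasi-isomorphism modulo $U$. Since $\widehat{HF}$ is nonzero and finite-dimensional, the first map must also have degree $\epsilon$.

We compute that degree from the definition of the absolute grading [OS06, §7]:
$$\operatorname{gr}(\mathbf y)=-\mu(\psi)+2n_z(\psi)+\tfrac14\big(c_1(\mathfrak s_z(\psi))^2-2\chi(W)-3\sigma(W)\big).$$
Here $W\colon S^3\to Y$ is made of 2-handles, and $\psi$ is a triangle class ending at $\mathbf y$ in a Heegaard triple for $W$. The other two corners of $\psi$ lie in the top degrees of $\widehat{HF}(S^3)$ and $\widehat{HF}(\#S^1\times S^2)$. By subtracting copies of the Heegaard surface, we may take $n_z(\psi)=0$.

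Form the connected sum of two such triples at their basepoints. It describes the split union of the two surgery links. Products of top-degree corners again have top degree. The Maslov indices add, since the domains miss the basepoints. The quantities $c_1^2$, $\chi$ and $\sigma$ also add. Hence $\operatorname{gr}(\mathbf y_1\times\mathbf y_2)=\operatorname{gr}(\mathbf y_1)+\operatorname{gr}(\mathbf y_2)$, and $\epsilon=0$. ∎

## 5. Supplement: boundaries with $b_1>0$

Nothing above depends on this section. Take $k=\mathbb Q$.

We now use the action of $H_1/\mathrm{Tors}$ on Floer homology. Cobordism maps intertwine, up to sign, the actions of classes that agree in $H_1(W)/\mathrm{Tors}$ [OS06, §3].

One says that $Y$ has *standard* $HF^\infty$ if $HF^\infty(Y,\mathfrak t)\cong\Lambda^*H^1(Y)\otimes k[U,U^{-1}]$ for every torsion $\mathfrak t$, with $H_1$ acting by contraction. This holds when $b_1(Y)\le2$ [OS04, Theorem 10.1]. The common kernel of the action is then one copy of $k[U,U^{-1}]$, and $d_b(Y,\mathfrak t)$ is the lowest degree of its image under $\pi$.

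**Theorem C.** *Let $W$ be a cobordism from a QHS to a manifold $Y$ with standard $HF^\infty$. If $b_1(W)=b_2^+(W)=0$, then $F^\infty_{W,\mathfrak s}\ne0$ whenever $\mathfrak s|_Y$ is torsion.*

*Proof.* Call a cobordism from a QHS to $Y$ good if it satisfies this conclusion. Put $b=b_1(Y)$ and $\tau=|\mathrm{Tors}\,H_1(Y)|$.

*A model case.* Let $K_1,\dots,K_b\subset Y$ be any framed link representing a basis of $H_1(Y)/\mathrm{Tors}$. Attach 2-handles along it at the incoming end of $Y\times I$. We claim that the resulting cobordism $V\colon Z\to Y$ is good.

Some closed surface meets $K_1$ algebraically once, so the meridian of $K_1$ is null-homologous in its exterior. Every framed surgery on $K_1$ therefore has first homology $H_1(Y)/[K_1]$, of rank $b-1$ and with torsion of order $\tau$. Applied to the dual knot, (F6) gives an exact sequence
$$HF^+(Y_1)\xrightarrow{\ f\ } HF^+(Y)\to HF^+(Y_1'),$$
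where $Y_1$ and $Y_1'$ are two such surgeries and $f$ comes from the handle along $K_1$.

By (1) and induction on $b$, every three-manifold satisfies $n\le2^b\tau$. For our $Y$, the torsion spin$^c$ structures already supply $2^b\tau$ towers. So the non-torsion ones supply none, $n(Y_1)=2^{b-1}\tau$, and $f$ has finite-dimensional kernel.

Repeating with $K_2,\dots,K_b$ and using (F3), we find that a signed sum of the maps $F^+_{V,\mathfrak s}$ has finite-dimensional kernel. So each $\mathfrak u$ on the QHS $Z$ has an extension $\mathfrak s$ with $F^+_{V,\mathfrak s}$ nonzero on $T(Z,\mathfrak u)$. Then $F^\infty_{V,\mathfrak s}\ne0$, and $\mathfrak s|_Y$ is torsion because the image of $T(Z,\mathfrak u)$ is a tower.

This is the only extension of $\mathfrak u$ that is torsion on $Y$, since a basis of $H^2(V,Z)$ restricts to the independent classes $\mathrm{PD}[K_j]$. This proves the claim.

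*The general case.* Build $W$ downward from $Y$ with 1-, 2- and 3-handles. Let $W_2$ consist of the $m$ 1-handles and of $b+m$ 2-handles whose attaching circles form a basis of $H_1(Y\#m(S^1\times S^2);\mathbb Q)$. Each of these surgeries lowers $b_1$ by one, so the incoming end of $W_2$ is a QHS. The rest of $W$ is good by Theorem A, so it suffices to treat $W_2$.

As in Step 3, enlarge $W_2$ at its incoming end by 2-handles along circles $c_i$ that cancel the 1-handles, and along a link $K_1,\dots,K_b$ as above. Choose the framings so that the added cobordism is negative definite. The enlarged cobordism still has $b_2^+=0$.

After reordering and cancelling, it consists of $V$ and a negative-definite 2-handle cobordism between QHSs. It is good by the claim and Step 2. By (F3), so is $W_2$. ∎

When $H_1(Y)\cong\mathbb Z$, let $d_{\pm1/2}(Y)$ be the lowest degree congruent to $\pm\frac12$ modulo $2$ in the image of $\pi$, for the torsion spin$^c$ structure. We recover [OS03, Theorems 9.15 and 9.11].

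**Corollary.** *Let $\partial X=Y$ have standard $HF^\infty$. Suppose $b_2^+(X)=0$ and $\mathfrak t=\mathfrak s|_Y$ is torsion. Put $q=c_1(\mathfrak s)^2+b_2^-(X)$.*

1. *$q\le4d_b(Y,\mathfrak t)+2b_1(Y)$.*
2. *If $H_1(Y)\cong\mathbb Z$, then $q\le4d_{-1/2}(Y)+2$.*
3. *If $H_1(Y)\cong\mathbb Z$ and $H^1(X)\to H^1(Y)$ is nonzero, then $q\le4d_{1/2}(Y)-2$.*

*Proof.* (1) Surger loops until $b_1(X)=0$, and remove a ball. Then $b_2=b_2^-+b_1(Y)$, so $F^\infty$ has degree $\frac14(q-2b_1(Y))$. It is nonzero by Theorem C. Since $H_1(X)$ is torsion, its image is the kernel of the $H_1(Y)$-action. Compare lowest degrees as in Theorem A(2).

(2) The cokernel of $H_2(X)\to H_2(X,Y)$ embeds in $H_1(Y)$, so it is torsion-free. The intersection form is therefore unimodular modulo its radical, and $q\in8\mathbb Z$. The map in (1) thus has degree congruent to $-\frac12$ modulo $2$, so $d_b=d_{-1/2}$.

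(3) Surger loops until $b_1(X)=1$, keeping a generator $K$ of $H_1(Y)$ of infinite order. Let the loop $\gamma$ generate $H_1(X)/\mathrm{Tors}$, so that $K=a\gamma$ with $a\neq0$. The exterior of $\gamma$ is a cobordism $W_0\colon S^1\times S^2\to Y$. Its map $F=F^\infty_{W_0,\mathfrak s}$ has degree $q/4$.

Fill $W_0$ with a punctured $D^2\times S^2$ and apply Theorem C. The sum in (F3) has one term, because $H^1(W_0)\to H^1(S^1\times S^2)$ is onto. Hence $F\ne0$.

In the torsion spin$^c$ structure, $HF^\infty(S^1\times S^2)$ has a basis $\theta,\gamma\theta$ over $k[U,U^{-1}]$, where $\deg\theta=\frac12$ and $\pi(U\theta)=0$. Since $K\cdot F(\theta)=\pm aF(\gamma\theta)$, we have $F(\theta)\ne0$. So $F(\theta)$ generates the part of $HF^\infty(Y,\mathfrak t)$ in degrees $\frac12+2\mathbb Z$, and $\pi(UF(\theta))=0$. Therefore $d_{1/2}(Y)\ge\frac q4+\frac12$. ∎
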